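# Choose can win at the least Mahlo cardinal: a short proof of a theorem of Holy, Schlicht, Turner and Welch

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holy, Schlicht, Turner and Welch showed that a measurable cardinal can be turned into a Mahlo cardinal that is not weakly compact but is generically measurable by highly closed forcing. Choose then wins the cut and choose game on it. Their proof uses a preparatory iteration, a generic homogeneous Suslin tree and a resurrection of measurability. We prove a stronger statement using one product of club-shooting forcings. We also show, without inner model theory, that this cardinal can be the least one at which Choose wins.

## 1. Introduction

Let $\lambda$ be an infinite cardinal and $\gamma$ a limit ordinal. In round $i<\gamma$, *Cut* names a set $A_i\subseteq\lambda$ and *Choose* picks $Y_i\in\{A_i,\lambda\setminus A_i\}$. Put $B_\beta=\bigcap_{i<\beta}Y_i$, with $B_0=\lambda$. Choose wins a run of

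- $\mathcal U(\lambda,\gamma)$ if $|B_\gamma|\ge2$;
- $\mathcal U(\lambda,{\le}\gamma)$ if $B_\gamma\neq\emptyset$ and $|B_\beta|\ge 2$ for all $\beta<\gamma$;
- $\mathcal U(X,I,\gamma)$ if $X\cap B_\gamma\notin I$, where $I$ is an ideal on $\lambda$ and $X\subseteq\lambda$.

Only intersections matter, so Cut could equally well divide the current set $B_i$. We say that Choose *wins* a game if she has a winning strategy. A winning strategy for the first game also wins the second.

A forcing is *${\le}\mu$-closed* if every descending sequence of length at most $\mu$ has a lower bound. For an infinite cardinal $\mu$, this is the same as ${<}\mu^+$-closed. A cardinal $\kappa$ is *generically measurable by* a forcing $R$ if every $R$-generic extension has an elementary embedding of the ground model into a transitive class, with critical point $\kappa$.

**Theorem 1.** *Let $\kappa$ be measurable and let $\gamma<\kappa$ be an infinite cardinal. There is a ${\le}\gamma$-closed forcing $P\subseteq V_\kappa$ which forces the following.*

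*(a) $\kappa$ is the least Mahlo cardinal above $\gamma$. In particular, it is inaccessible and not weakly compact.*

*(b) $\kappa$ is generically measurable by a ${<}\gamma^+$-closed forcing.*

*(c) There is a normal proper ideal $I$ on $\kappa$, containing the bounded sets, such that Choose wins $\mathcal U(X,I,\gamma)$ for every $I$-positive $X$. Hence she wins $\mathcal U(\kappa,I,\gamma)$, $\mathcal U(\kappa,\gamma)$ and $\mathcal U(\kappa,{\le}\gamma)$.*

**Theorem 2.** *Let $\kappa$ be the least measurable cardinal and let $\gamma<\kappa$ be an infinite cardinal. In some forcing extension, (a)–(c) hold and $\kappa$ is the least $\lambda$ such that Choose wins $\mathcal U(\lambda,\omega)$. It is also the least $\lambda$ such that she wins $\mathcal U(\lambda,{\le}\omega)$.*

### Previous results

The principal construction of Holy, Schlicht, Turner and Welch [6] is their Theorem 4.1 (we use the arXiv numbering). It is Theorem 1 for regular $\gamma$, with "Mahlo and not weakly compact" in place of (a). Their proof, the only one I know in the literature, adapts Kunen's method [9], following Gitman and Welch [4]. It has four parts:

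1. A reverse Easton preparation, after which adding a Cohen subset of $\kappa$ makes $\kappa$ measurable again.
2. A strategically closed forcing whose conditions are trees with enumerated, transitively acting automorphism groups.
3. A sealing argument showing that the generic tree is Suslin.
4. A proof that adding the tree and then a branch is equivalent to adding a Cohen subset of $\kappa$.

A familiar variant of Kunen's method uses a non-reflecting stationary set instead of the tree (see [2] for these forcings). It still needs the preparation, an analysis of the forcing at $\kappa$, and the resurrection.

To make $\kappa$ the least cardinal at which Choose wins, [6] starts from $L[U]$. The argument combines their Theorem 2.5, which extracts a generically measurable cardinal from a winning strategy, with results from inner model theory.

### What is new

Our proof of Theorem 1 uses none of parts 1–4. We destroy the Mahlo cardinals *below* $\kappa$ and do nothing at $\kappa$. Measurability never has to be restored. Since the forcing is a product, the required closed forcing is just a factor of $j(P)$, and the embedding lifts without a master condition.

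Our proof of Theorem 2 replaces the inner model theory by a density argument for Cohen forcing. It works over any ground model with a measurable cardinal.

Section 4 adds a short proof of [6, Theorem 2.5], so that both directions between generic measurability and winning strategies are proved here. No result of [6] is used. Its separate characterizations of distributivity and of Banach–Mazur games are not treated.

### Credit and background

The forcing itself is not new. Destroying Mahlo cardinals by forcing goes back to Boos [1], and extending embeddings through Easton products to Kunen and Paris [10]. Hayut and Karagila [5, §3.2] use essentially our product to obtain a model without choice in which the least measurable cardinal is the least Mahlo cardinal. Our observation is that the full generic extension, with the clubs started above $\gamma$, proves the theorem of [6]. The strategy in (c) is the standard one, as in Laver's result for $\omega_2$ (see [3]) and [6, Observation 3.5].

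Besides basic forcing, Theorem 1 uses three textbook facts [2, 7].

**(F1)** If $\kappa$ is measurable, there is an elementary $j\colon V\to M$ with critical point $\kappa$, where $M$ is transitive and closed under $\kappa$-sequences. The map $j$ is the identity on $V_\kappa=V_\kappa^M$. In both $V$ and $M$, $\kappa$ is an inaccessible limit of inaccessibles.

**(F2)** If $G$ is $P$-generic over $V$, $K$ is $j(P)$-generic over $M$, and $j[G]\subseteq K$, then $\tau^G\mapsto j(\tau)^K$ is an elementary embedding $V[G]\to M[K]$ extending $j$.

**(F3)** Every weakly compact cardinal is a limit of Mahlo cardinals.

## 2. Proof of Theorem 1

Call a set $E$ of ordinals *Easton* if $E\cap\delta$ is bounded in $\delta$ for every inaccessible $\delta$. A condition in $P$ is a function $p$ such that

- $\operatorname{dom}p$ is an Easton set of inaccessible cardinals in the interval $(\gamma,\kappa)$;
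- each $p(\alpha)$ is a nonempty closed bounded subset of $\alpha$ that contains no inaccessible cardinal, and $\max p(\alpha)>\gamma$.

Put $q\le p$ if $\operatorname{dom}q\supseteq\operatorname{dom}p$ and $q(\alpha)$ end-extends $p(\alpha)$ for all $\alpha\in\operatorname{dom}p$. Domains are bounded in $\kappa$, so $P\subseteq V_\kappa$. For a cardinal $\mu\in[\gamma,\kappa)$, let
$$P_\mu=\{p\in P:\operatorname{dom}p\subseteq\mu+1\},\qquad P^\mu=\{p\in P:\max p(\alpha)>\mu\text{ for all }\alpha\in\operatorname{dom}p\}.$$
Let $G$ be $P$-generic over $V$.

**Step 1. Each $P^\mu$ is ${\le}\mu$-closed. In particular, $P=P^\gamma$ is ${\le}\gamma$-closed.**

Take a descending sequence $\langle p_i\rangle$ in $P^\mu$ of length at most $\mu$. The union $E$ of its domains is Easton, being a union of at most $\mu$ Easton sets lying above $\mu$. For $\alpha\in E$, let $c$ be the union of those $p_i(\alpha)$ that are defined, let $s=\sup c$, and put $p(\alpha)=c\cup\{s\}$. This set is closed and end-extends each $p_i(\alpha)$.

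If $s\notin c$, then $\operatorname{cf}s\le\mu<s$. So $s$ is not inaccessible, and in particular $s<\alpha$. Thus $p\in P^\mu$ is a lower bound.

**Step 2. If $\lambda\in(\gamma,\kappa]$ is an inaccessible limit of inaccessibles, then $P$ forces that $\lambda$ is inaccessible.**

Let $\mu\in(\gamma,\lambda)$ be inaccessible. The map $(p,q)\mapsto p\cup q$ identifies $P_\mu\times P^\mu$ with a dense subset of $P$. Indeed, at each coordinate above $\mu$ whose maximum is at most $\mu$, we can add the point $\mu+1$. Also $|P_\mu|\le\mu$, since $p\in P_\mu$ is determined by $p{\restriction}\mu\in V_\mu$ and, if defined, $p(\mu)\in V_\mu$.

So $V[G]$ is obtained by forcing first with $P^\mu$, which adds no $\mu$-sequences, and then with a forcing of size at most $\mu$. Neither step can make $\operatorname{cf}\lambda\le\mu$. Every subset of $\mu$ in $V[G]$ has a $P_\mu$-name coded by a subset of $\mu\times P_\mu$, and the first step adds no such subsets. Hence, in $V[G]$,
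$$\operatorname{cf}\lambda>\mu\qquad\text{and}\qquad 2^\mu\le(2^\mu)^V<\lambda .$$
Such $\mu$ are unbounded in $\lambda$, so $\lambda$ remains inaccessible.

**Step 3. Proof of (b).**

Take $j\colon V\to M$ as in (F1). In $M$, the forcing $j(P)$ is defined like $P$, with $j(\kappa)$ in place of $\kappa$. As $\kappa$ is inaccessible in $M$, the domain of each $q\in j(P)$ meets $\kappa$ in a bounded set, and so $q{\restriction}\kappa\in P$. Splitting conditions at $\kappa$ therefore gives
$$j(P)\cong P\times R,\qquad R=\{q\in j(P):\operatorname{dom}q\cap\kappa=\emptyset\}.$$
For $p\in P$, the condition $j(p)=p$ corresponds to $(p,\emptyset)$.

Let $H$ be any $R$-generic filter over $V[G]$. Then $G\times H$ is $j(P)$-generic over $V$, hence over $M$, and it contains $j[G]$. By (F2), in $V[G][H]$ the map $j$ extends to an elementary embedding
$$j\colon V[G]\to M[G\times H]$$
with critical point $\kappa$.

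By Step 1 and elementarity, $j(P)$ is ${\le}\gamma$-closed in $M$, and so is its factor $R$. Any sequence in $V[G]$ of elements of $R$, of length at most $\gamma$, lies in $V$ by Step 1, and hence in $M$. So $R$ is ${\le}\gamma$-closed in $V[G]$.

**Step 4. Proof of (a).**

By Step 2, $\kappa$ is inaccessible in $V[G]$. By Step 2 applied in $M$ to $j(P)$, it is also inaccessible in $M[G\times H]$. If $C\in V[G]$ is club in $\kappa$, then $j(C)$ is closed and $j(C)\cap\kappa=C$, so $\kappa\in j(C)$. By elementarity, $C$ contains an inaccessible cardinal. Thus $\kappa$ is Mahlo in $V[G]$.

Now let $\alpha\in(\gamma,\kappa)$ be inaccessible in $V[G]$, and hence in $V$. We can extend any condition so that its $\alpha$-th coordinate is defined and contains an arbitrarily large successor ordinal below $\alpha$. So the union of the $\alpha$-th coordinates of the conditions in $G$ is club in $\alpha$. It contains no inaccessible of $V$, and hence none of $V[G]$. Thus $\alpha$ is not Mahlo.

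So $\kappa$ is the least Mahlo cardinal above $\gamma$. By (F3), it is not weakly compact.

**Step 5. Proof of (c).**

Work in $V[G]$. Let $\dot U$ be an $R$-name for the derived ultrafilter $\{X\in\mathcal P(\kappa)^{V[G]}:\kappa\in j(X)\}$. Since $j$ has critical point $\kappa$, this ultrafilter contains no bounded set, and it is $\kappa$-complete and normal for sequences in $V[G]$. Hence
$$I=\{X\subseteq\kappa:\ \Vdash_R X\notin\dot U\}$$
is a normal proper ideal containing the bounded sets.

Given $X\notin I$, Choose builds a descending sequence in $R$, starting with a condition that forces $X\in\dot U$. In round $i$ she takes a lower bound of her earlier conditions that decides which of $A_i$ and $\kappa\setminus A_i$ belongs to $\dot U$. She picks that set as $Y_i$. A fixed well-ordering of $R$ makes this a strategy.

After $\gamma$ rounds her conditions have a lower bound, which forces $X\cap\bigcap_{i<\gamma}Y_i\in\dot U$. So this set is not in $I$, and in particular it is unbounded. ∎

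## 3. Proof of Theorem 2

Adding $\omega_1$ Cohen reals leaves Choose without a winning strategy below the least measurable cardinal, and closed forcing cannot give her one. We prove these two facts directly.

The first lemma is a standard kind of argument; Levine [11] gives a version for Boolean algebras. I recall a phenomenon like the second, for the ideal game of [3], being attributed to Gitik, and I claim no priority for its statement.

We regard a strategy for Choose as a function $\sigma$ that sends the sequence of cuts made so far to her answer to the last one.

**Lemma 3.** *If Choose wins $\mathcal U(\lambda,{\le}\omega)$ in an extension by ${\le}\omega$-closed forcing, then she wins it in the ground model.*

*Proof.* She starts with a condition forcing that $\dot\sigma$ is a winning strategy. In each round she strengthens her condition to decide the answer of $\dot\sigma$, and plays that answer. At the end, a lower bound of her conditions forces that the run follows $\dot\sigma$. The winning condition is absolute, so she has won the run. ∎

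**Lemma 4.** *Suppose that $\lambda$ carries no countably complete nonprincipal ultrafilter. After adding $\omega_1$ Cohen reals, Choose does not win $\mathcal U(\lambda,{\le}\omega)$.*

*Proof.* Let $\mathbb C_\beta$ consist of the finite partial functions from $\beta\times\omega$ to $\omega$. Suppose the lemma fails. By homogeneity, there is a name $\dot\sigma$ that $\mathbb C_{\omega_1}$ forces to be a winning strategy.

In $V$, take a countable $N\prec H_\theta$, for large $\theta$, containing $\lambda$ and the relation "$q\Vdash\dot\sigma(s)=Y$" on ground-model triples $(q,s,Y)$. Put $\delta=N\cap\omega_1$ and $a=N\cap\mathcal P(\lambda)$. Then $N\cap\mathbb C_{\omega_1}=\mathbb C_\delta$. Order $a^{<\omega}$ by extension. We claim that for every $\xi<\lambda$ the set
$$D_\xi=\{(q,s)\in\mathbb C_\delta\times a^{<\omega}: s\neq\emptyset\text{ and }q\Vdash\xi\notin\dot\sigma(s)\}$$
is dense in $\mathbb C_\delta\times a^{<\omega}$.

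Suppose that $(p,t)$ has no extension in $D_\xi$. Let $A\in a$. No $q\le p$ in $N$ forces that $\dot\sigma(t^\frown A)$ is the piece omitting $\xi$. That piece belongs to $N$, so by elementarity no $q\le p$ forces this. Thus $p$ forces that $\dot\sigma(t^\frown A)$ is the piece containing $\xi$. It follows that
$$U=\{A\subseteq\lambda:p\Vdash\dot\sigma(t^\frown A)=A\}\in N$$
satisfies $U\cap N=\{A\in a:\xi\in A\}$.

The terms and the intersection of any $\omega$-sequence of sets in $N$ belong to $N$. So $N$ contains no counterexample to "$U$ is a countably complete ultrafilter", and by elementarity $U$ is one. It is nonprincipal, since a winning strategy never picks a singleton. This contradiction proves the claim.

Now let $g$ be $\mathbb C_{\omega_1}$-generic. Using a bijection $\omega\to a$ in $V$, regard the $\delta$-th Cohen real as a sequence $\langle A_n:n<\omega\rangle$ of elements of $a$. Together with $g\cap\mathbb C_\delta$, it gives a $V$-generic filter on $\mathbb C_\delta\times a^{<\omega}$, which meets every $D_\xi$. If Cut plays this sequence against $\dot\sigma^g$, every $\xi<\lambda$ is omitted by some answer. So Choose loses, a contradiction. ∎

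*Proof of Theorem 2.* Add $\omega_1$ Cohen reals to obtain $V[g]$. By the Lévy–Solovay theorem, forcing of size less than $\kappa$ preserves the measurability of $\kappa$ [7]. So we can apply Theorem 1 in $V[g]$, obtaining $V[g][G]$. There (a)–(c) hold. The first $\omega$ rounds of the strategy in (c) win both $\mathcal U(\kappa,\omega)$ and $\mathcal U(\kappa,{\le}\omega)$.

The least cardinal carrying a countably complete nonprincipal ultrafilter is measurable [7], so no $\lambda<\kappa$ carries one in $V$. By Lemma 4, Choose does not win $\mathcal U(\lambda,{\le}\omega)$ in $V[g]$. By Lemma 3, she does not win it in $V[g][G]$. Hence she does not win $\mathcal U(\lambda,\omega)$ there either. ∎

For $\gamma=\omega$, the least cardinal at which Choose wins is thus exactly the least Mahlo cardinal.

## 4. The converse direction

The following is [6, Theorem 2.5], which extends a result of Silver and Solovay (see [8]). We use the same generic ultrafilter. The usual direct argument for precipitousness (compare [3]) replaces the completeness claim, the case distinction, and the auxiliary tree with its absoluteness argument.

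**Theorem 5.** *If $\gamma$ is regular and Choose wins $\mathcal U(\lambda,{\le}\gamma)$, then some cardinal $\nu\le\lambda$ is generically measurable by a ${<}\gamma$-closed forcing.*

*Proof.* Fix a winning strategy. Let $T=\mathcal P(\lambda)^{<\gamma}$, ordered by extension. This forcing is ${<}\gamma$-closed. For $t\in T$, let $B(t)$ be the intersection of the strategy's answers when Cut plays $t$. Then $|B(t)|\ge2$. Moreover,
$$\bigcap_{n<\omega}B(t_n)\ne\emptyset\quad\text{for every chain }t_0\subseteq t_1\subseteq\cdots\text{ in }V,\tag{$*$}$$
since $\bigcup_n t_n$ is an initial segment, possibly all, of a full sequence of cuts.

For a $T$-generic $H$, let
$$U=\{A\in\mathcal P(\lambda)^V:B(t)\subseteq A\text{ for some }t\in H\}.$$
By density, every $A\in\mathcal P(\lambda)^V$ occurs in some $t\in H$. So $U$ is an ultrafilter on $\mathcal P(\lambda)^V$, and it contains no singleton.

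Suppose that some $t$ forces the ultrapower of $V$ by $U$ to be ill-founded. Take names $\dot f_n$ that $t$ forces to be ground-model functions $\lambda\to\mathrm{Ord}$, strictly decreasing modulo $U$. Any condition forcing $A\in\dot U$ has an extension $s$ with $B(s)\subseteq A$. So in $V$ we can choose $t\subseteq t_0\subseteq t_1\subseteq\cdots$ and functions $f_n$ such that $t_n$ forces $\dot f_n=f_n$ and $\dot f_{n+1}=f_{n+1}$, and
$$B(t_n)\subseteq\{\xi:f_{n+1}(\xi)<f_n(\xi)\}.$$
A point in the intersection $(*)$ now gives an infinite descending sequence of ordinals, which is impossible.

So the ultrapower is well-founded. Its embedding $j$ moves an ordinal ${\le}\lambda$. Otherwise $[\mathrm{id}]_U<j(\lambda)=\lambda$ would equal $j(\xi)$ for some $\xi<\lambda$, giving $\{\xi\}\in U$. Take a condition that decides the critical point to be $\nu$. The part of $T$ below this condition is the required forcing. ∎

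Theorem 5 and Lemma 3 also recover the conditional statement in [6]. If no cardinal below $\kappa$ is generically measurable in the ground model, then $\kappa$ is already the least cardinal at which Choose wins in the model of Theorem 1.
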